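\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear,round]{natbib}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{rem}{Remark}[section]
\newcommand{\E}{\mathbb{E}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dist}{\operatorname{dist}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{On the dimension effect of quadratic discriminant analysis:\\ the optimal error exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
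\maketitle

\begin{abstract}
We study the classification of an observation into one of two normal populations with unknown and unequal covariance matrices, when the dimension $p$ is proportional to the training sample sizes. The attainable error is then exponentially small in $p$. We find the best exponent that an affine invariant classifier can guarantee. It is an explicit functional of the limiting spectral distribution of the Fisher matrix, and it replaces the Chernoff information when the parameters must be learned. One classifier attains it without knowing any population quantity. Under an explicit condition, no invariant classifier has a larger exponent at any single sequence of parameters. Under the same condition and an inverse Wishart prior, a ridge version is optimal among all classifiers. For close populations, the dimension multiplies the exponent for a difference in scale by $1-p/n$, and reduces the exponent for a difference in shape from second to fourth order.
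\end{abstract}

\tableofcontents

\section{Introduction}

Assigning an observation to one of two normal populations is among the oldest problems of multivariate analysis. The Bayes rule is linear if the covariance matrices agree and quadratic otherwise. Substituting sample moments gives linear and quadratic discriminant analysis, LDA and QDA \citep{anderson}. When the dimension $p$ is comparable to the sample size $n$, sample covariance matrices are inconsistent and both rules deteriorate. Sparsity can restore the Bayes error \citep{lishao,caizhang}. Without such structure, one wants to know how much accuracy is lost, and how much of the loss a better rule could avoid.

For a common covariance matrix, \citet{wangjiang} computed the limiting errors of LDA and of regularized LDA \citep{friedman} when $p/n\to y$. For LDA, estimating the covariance matrix multiplies the argument of the normal distribution function by $\sqrt{1-y}$. \citet{dobriban} treated a random effects model, and \citet{lolas} optimized over shrinkage functions. For unequal covariance matrices, the closest work is that of \citet{yangcheng}. They showed that QDA may be no better than guessing, corrected its bias, and found the limiting error of the corrected rule. \citet{elkhalil} analyzed regularized QDA. These results concern particular classifiers. They also take the error to its limit, and for corrected QDA that limit is zero once the covariance matrices differ appreciably in many more than $\sqrt p$ directions.

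Two dense covariance matrices will usually differ in a positive fraction of all directions. Classifiers must then be compared through the exponential rate of their errors. With known parameters, the best rate is the information of \citet{chernoff}. Error exponents with training data are understood for long test sequences over a finite alphabet \citep{ziv,gutman}. To our knowledge there has been no corresponding result for one Gaussian vector with $p$ proportional to $n$. This paper supplies one. Its contributions are as follows.

\begin{itemize}
\item We give a closed formula $\cE$ for the best exponent that an affine invariant classifier can guarantee. It depends only on the dimension ratios and on the limiting spectrum of $\Sigma_2^{-1}\Sigma_1$. The lower bound on the error covers every invariant rule, quadratic or not, even one tailored to the true parameters.
\item We construct a classifier that attains $\cE$ for all parameters simultaneously. It adds the new observation to each class in turn, and chooses the class in which its principal component scores look more typical.
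\item We show that a ridge version has the optimal exponent among all classifiers under an inverse Wishart prior. In the worst case over an affine orbit, giving up invariance is worth at most $p+1$ extra observations.
\item We expand $\cE$ for close populations. The factor $1-y$ of the linear theory reappears for differences in scale, but differences in shape obey a different law. Corrected QDA can have an exponent of smaller order than $\cE$.
\end{itemize}

Several tools are borrowed. Classifying by an empirical divergence follows \citet{hoeffding} and \citet{gutman}. The reversed Kullback--Leibler rate for random spectral measures is from \citet{gamboa}. We also use the Markov--Krein correspondence \citep{kerov} and Stein's integration by parts over sample eigenvalues. A $\log\sin$ functional like ours occurs in the theory of Gelfand--Tsetlin patterns \citep{shlyakhtenko,johnston}. The main new step is the lower bound on the error. The optimal invariant likelihood ratio is a ratio of matrix integrals, and we control it at the exponential scale by convexity, without evaluating either integral.

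Section 2 contains the exponent, the classifier and the main theorems. Section 3 treats regularization and classifiers that are not invariant. Section 4 gives examples. The proofs of the theorems and propositions are in the Appendix.

\section{Quadratic Discriminant Analysis}

For $k=1,2$, let $X_{k,1},\dots,X_{k,n_k}$ be independent samples from $N_p(\mu_k,\Sigma_k)$. Write $\bar X_k$ for their mean and $W_k=(n_k-1)S_k$ for their centred scatter matrix, and put $n=n_1+n_2$. A classifier $\delta$, possibly randomized, assigns a new observation $X$ to a class. Its error is
\[
R(\delta)=\frac12\sum_{k=1}^2\pr\{\delta\ne k\mid X\sim N_p(\mu_k,\Sigma_k)\},
\]
where the probability includes the training data.

A classifier is \emph{invariant} if it is unchanged when one invertible affine map is applied to all $n+1$ observations. LDA, QDA, corrected QDA and rules that shrink each $S_k$ towards the pooled covariance matrix are invariant. Let $R^*=R^*(n_1,n_2)$ be the infimum of $R(\delta)$ over invariant classifiers, at the true parameters.

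Let $t_1,\dots,t_p$ be the eigenvalues of $\Sigma_2^{-1}\Sigma_1$. We use the following conditions.
\begin{itemize}
\item[(C1)] $p/n_k\to y_k\in(0,1)$ for $k=1,2$. We put $y=y_1y_2/(y_1+y_2)=\lim p/n$.
\item[(C2)] All $t_i$ lie in a fixed interval $[1/M,M]$, and their empirical distribution converges to $H$.
\item[(C3)] $\Delta^2=(\mu_1-\mu_2)^T\Sigma_2^{-1}(\mu_1-\mu_2)=o(p)$.
\end{itemize}
The individual matrices $\Sigma_1$ and $\Sigma_2$ may be arbitrarily ill conditioned. With known parameters, the Bayes error is $\exp\{-p\,\cC+o(p)\}$, where
\[
\cC=\max_{0\le s\le1}\frac12\int\log\frac{s+(1-s)t}{t^{1-s}}\,dH(t)
\]
is the Chernoff information per dimension.

\subsection{The error exponent}

Let $\rho$ be the limiting spectral distribution of $(W_1+W_2)^{-1}W_1$. It is the image of the limiting spectral distribution $F$ of the Fisher matrix $S_2^{-1}S_1$ under $f\mapsto y_2f/(y_1+y_2f)$. By Lemma \ref{rmt}, $\rho$ has compact support in $(0,1)$ and a continuous density, also written $\rho$. Its Stieltjes transform $G(z)=\int(b-z)^{-1}d\rho(b)$ extends continuously from the upper half-plane to $(0,1)$. The function $m=-(1-z)\{1+zG(z)\}$ satisfies
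\begin{equation}\label{fisher}
m=\int\frac{t\,dH(t)}{\omega-t},\qquad
\omega=\frac{y_1z\,(1-y_2-y_2m)}{y_2(1-z)(1+y_1m)}.
\end{equation}

Put $\alpha_k=1/y_k-1$, and for $0<b<1$ define
\[
w_1(b)=\frac{\alpha_1}{b}-\overline{G(b)},\qquad
w_2(b)=\frac{\alpha_2}{1-b}+G(b),\qquad
w^{(s)}=sw_1+(1-s)w_2.
\]
All three have imaginary part $\pi\rho(b)$. Denote their real parts by $a_1$, $a_2$ and $a^{(s)}$. Taking arguments in $[0,\pi]$ and $0\log0=0$, set
\begin{equation}\label{exponent}
\cE(s)=\frac1{2\pi}\int_0^1\Im\Big\{w^{(s)}\log w^{(s)}-s\,w_1\log w_1-(1-s)\,w_2\log w_2\Big\}\,db,
\qquad \cE=\max_{0\le s\le1}\cE(s).
\end{equation}

\subsection{A spectral classifier}

Let $Q_k$ be an $n_k\times(n_k-1)$ matrix whose columns are orthonormal and orthogonal to $(1,\dots,1)^T$. Put $Z_k=(X_{k,1},\dots,X_{k,n_k})Q_k$, so that $Z_kZ_k^T=W_k$. Define
\[
x=X-\frac{\bar X_1+\bar X_2}{2},\qquad T=W_1+W_2+xx^T,\qquad
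A_k=(Z_k,x)^T\,T^{-1}\,(Z_k,x).
\]
The matrix $A_k$ has order $n_k$ and eigenvalues in $[0,1]$. Its last coordinate vector $e$ represents the new observation.

Divide $[0,1]$ into $L$ intervals of equal length. Let $f_{kj}$ be the fraction of the eigenvalues of $A_k$ in the $j$th interval. Let $q_{kj}$ be the squared length of the projection of $e$ on the corresponding eigenvectors. The classifier is
\begin{equation}\label{rule}
\hat\delta=\arg\min_{k=1,2}D_k,\qquad D_k=n_k\sum_{j:\,f_{kj}>0}f_{kj}\log\frac{f_{kj}}{q_{kj}}.
\end{equation}
It is invariant, does not depend on the choice of $Q_k$, and needs two symmetric eigendecompositions. Any $L\to\infty$ with $L=o(p)$ may be used, for example $L=\lfloor\sqrt p\rfloor$.

The motivation is as follows. If $x$ is distributed like a column of $Z_k$, then $e$ is uniformly oriented relative to the eigenvectors of $A_k$. So $q_{kj}$ is close to $f_{kj}$, whatever the covariance matrices are.

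\subsection{Dimension effect of QDA}

\begin{thm}\label{upper}
Under (C1)--(C3), $R(\hat\delta)\le\exp\{-p\,\cE+o(p)\}$.
\end{thm}

To state the converse, define
\[
\cE^+(s)=\cE(s)+\frac12\int_{(0,1)\setminus\supp\rho}\max\{-a^{(s)}(b),0\}\,db,\qquad
\cE^+=\max_{0\le s\le 1}\cE^+(s),
\]
and consider one more condition.
\begin{itemize}
\item[(C4)] For some maximizer $s$ in \eqref{exponent}, $a^{(s)}(b)>0$ at every $b\in(0,1)$ outside the interior of $\supp\rho$.
\end{itemize}

\begin{thm}\label{lower}
Assume (C1)--(C3).
\begin{itemize}
\item[(i)] We have $R^*\ge\exp\{-p\,\cE^+-o(p)\}$. If (C4) holds, then $\cE^+=\cE$, and therefore
\begin{equation}\label{exact}
\lim_{p\to\infty}-\frac1p\log R^*=\lim_{p\to\infty}-\frac1p\log R(\hat\delta)=\cE.
\end{equation}
\item[(ii)] Whether or not (C4) holds, one can change $o(p)$ of the eigenvalues $t_i$, keeping (C2) with a larger $M$, so that \eqref{exact} holds.
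\end{itemize}
\end{thm}

Thus, for every $(y_1,y_2,H)$, the best exponent that an invariant classifier can guarantee under (C1)--(C3) is exactly $\cE$. Under (C4), it is also the best exponent at each individual sequence of parameters.

\begin{prop}\label{suff}
Condition (C4) holds in each of the following cases.
\begin{itemize}
\item[(a)] $y_1=y_2$ and $H$ is invariant under $t\mapsto1/t$. In this case $\cE=\cE(1/2)$.
\item[(b)] $\supp\rho\subset(\sqrt{y_2},1-\sqrt{y_1})$. For fixed $H$ and $y_1/y_2$, this is so for all small $y$.
\item[(c)] $\supp H$ is an interval, and $\supp\rho$ meets both $(0,1-\sqrt{y_1})$ and $(\sqrt{y_2},1)$.
\end{itemize}
\end{prop}

\begin{prop}\label{basic}
We have $\cE>0$ unless $H$ is the point mass at $1$. If $y\to0$ with $H$ and $y_1/y_2$ fixed, then $\cE\to\cC$.
\end{prop}

\begin{rem}
In the proof, (C4) ensures that the least costly errors do not move a sample eigenvalue out of the bulk. When it fails, Theorems \ref{upper} and \ref{lower} place the optimal exponent of an individual sequence in $[\cE,\cE^+]$, but do not identify it.
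\end{rem}

\section{Regularized Quadratic Discriminant Analysis}

Ridge regularization is not affine invariant. It fits the preceding theory because it acts as a set of extra observations. Given $\tau>0$ and an integer $n_0\ge p$, append to $Z_2$ any $p\times n_0$ matrix $Z_0$ with $Z_0Z_0^T=\tau I$. This replaces $W_2$ by $W_2+\tau I$, and it replaces $n_2$ by $n_2+n_0$ in \eqref{rule}. Call the resulting classifier $\hat\delta_\tau$.

\subsection{Optimality among all classifiers}

Let $\Lambda=\mathrm{diag}(t_1,\dots,t_p)$. Consider the prior
\begin{equation}\label{prior}
\mu_1=\mu_2=0,\qquad \Sigma_2^{-1}\sim\mathrm{Wishart}(I/\tau,n_0),\qquad
\Sigma_1=\Sigma_2^{1/2}O\Lambda O^T\Sigma_2^{1/2},
\end{equation}
where $O$ is an independent Haar orthogonal matrix.

\begin{thm}\label{bayes}
Suppose that $n_2\to\infty$, $p/n_1\to y_1\in(0,1)$ and $p/(n_2+n_0)\to y_2\in(0,1)$. Assume (C2), and assume (C4) for $(y_1,y_2,H)$. Under \eqref{prior}, the smallest average error among all classifiers is $\exp\{-p\,\cE+o(p)\}$. The classifier $\hat\delta_\tau$ attains this exponent.
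\end{thm}

Here $n_2$ may be smaller than $p$, and $\hat\delta_\tau$ does not use $\Lambda$.

\subsection{The price of invariance}

\begin{prop}\label{price}
Fix the parameters, and let $m_1,m_2\ge0$ be integers with $m_1+m_2=p+1$. For every classifier $\delta$, the supremum of $R(\delta)$ over all affine images of the parameters is at least $R^*(n_1+m_1,n_2+m_2)$.
\end{prop}

Hence the minimax exponent over all classifiers is at least $\cE$ at the actual sample sizes, and at most $\cE^+$ at the enlarged ones. We do not determine it exactly.

\section{Examples}

\subsection{Close populations}

Let $c_k=y/y_k$ be the limiting proportion of class $k$ in the training data.

\begin{prop}\label{close}
Let $U$ be a bounded random variable with mean zero and variance $\sigma^2\ge0$, and let $d$ be a real number. Let $H$ be the law of $\exp(\epsilon U+\epsilon^2d)$. Then (C4) holds for all small $\epsilon$, and as $\epsilon\to0$,
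\begin{equation}\label{expansion}
\cE=\frac{(1-y)\,\epsilon^4}{16}\left[\Big\{d+\frac{(c_2-c_1)\sigma^2}{2}\Big\}^2+\frac{c_1c_2(1-y)}{y}\,\sigma^4\right]+o(\epsilon^4).
\end{equation}
\end{prop}

\subsection{$\Sigma_1=t\Sigma_2$}

Taking $\sigma=0$ gives, as $t\to1$,
\[
\cE\sim(1-y)\frac{(\log t)^2}{16},\qquad \cC\sim\frac{(\log t)^2}{16}.
\]
The factor $1-y$ is the square of the one that \citet{wangjiang} found for LDA. Theorem \ref{lower} shows that here no invariant classifier can avoid it.

The corrected QDA of \citet{yangcheng} does much worse in this example. It rescales each squared sample Mahalanobis distance by $1-p/n_k$ and removes the bias from each $\log\det S_k$. Let $\mu_1=\mu_2$, and let $X$ come from class 2. By the Bartlett decomposition, the rule errs when
\[
\frac{n_1-p}{t\,\chi^2_{n_1-p}}-1+\log t+o_p(1)<0.
\]
The remainder stays negligible conditionally on $\chi^2_{n_1-p}/(n_1-p)$ lying in a compact subset of $(0,\infty)$. Since $t^{-1}-1+\log t=O\{(\log t)^2\}$, a relative deviation of this order in the $\chi^2$ variable causes an error. By Cram\'er's theorem, the exponent of the rule is only $O\{(\log t)^4\}$.

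\subsection{A difference in shape}

Let $d=0$ and $y_1=y_2$, and write $v=\epsilon^2\sigma^2>0$ for the variance of $\log t$ under $H$. Then
\[
\cE\sim\frac{(1-y)^2}{64\,y}\,v^2,\qquad \cC\sim\frac{v}{16}.
\]
For each fixed $y>0$, the ratio $\cE/\cC$ tends to zero with $v$. The dimension effect is therefore not a constant factor, as it is in the previous example.

\section{Appendix}

Most of the argument takes place in the \emph{centred model}. There $Z_k$ has $N_k$ independent $N_p(0,\Sigma_k)$ columns, with $p/N_k\to y_k$, and $N=N_1+N_2$. Under $\pr_k$, the vector $x\sim N_p(0,\Sigma_k)$ is independent of $(Z_1,Z_2)$. Invariance refers to linear maps, so we may take $\Sigma_2=I$ and $\Sigma_1=\Lambda$. The matrices $W_k=Z_kZ_k^T$, $T$ and $A_k$ are as before, and $A_k$ has order $N_k+1$.

Let $\lambda_i$ and $\lambda_i'$ be the increasing eigenvalues of $T^{-1}W_1$ and $T^{-1}(W_1+xx^T)$. They interlace: $\lambda_i\le\lambda_i'\le\lambda_{i+1}$. Let $\hat\rho$ be the empirical distribution of the $\lambda_i$, and let $\hat\xi$ be the indicator of $\bigcup_i[\lambda_i,\lambda_i']$. We write $\dist$ for a metric of weak convergence on $[0,1]$, and $g=(a_2-a_1)/2$.

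\begin{lem}\label{rmt}
\begin{itemize}
\item[(a)] The limit $\rho$ exists. For every $\eta>0$ and $k=1,2$, we have $p^{-1}\log\pr_k\{\dist(\hat\rho,\rho)>\eta\}\to-\infty$.
\item[(b)] $G$ extends continuously to $(0,1)$ and satisfies \eqref{fisher}. It is jointly continuous in $z$ and $H$, for $H$ supported in a fixed compact subset of $(0,\infty)$. Also $|m|\le y_1^{-1/2}$.
\item[(c)] $a_1(b)>0$ if $b<1-\sqrt{y_1}$ or $b\ge\max\supp\rho$. Likewise $a_2(b)>0$ if $b>\sqrt{y_2}$ or $b\le\min\supp\rho$.
\item[(d)] The quantiles of $F$ and $H$ agree up to factors that depend only on $y_1,y_2$ and tend to $1$ as $y_1,y_2\to0$. If $\supp H$ is an interval, so is $\supp\rho$.
\item[(e)] $\displaystyle\int\log\frac{y_1b}{y_2(1-b)}\,d\rho(b)=\int\log t\,dH(t)-\alpha_1\log(1-y_1)+\alpha_2\log(1-y_2)$.
\end{itemize}
\end{lem}

\begin{proof}
For a law $Q$ with compact support in $(0,\infty)$, let $m_Q(z)=\int t(z-t)^{-1}dQ(t)$, and let $Q^{-1}$ be the law of $1/t$. For $0<c<1$, let $\mathsf M_cQ$ be the limiting spectral distribution of a sample covariance matrix with dimension ratio $c$ and population spectrum $Q$. By \citet{silverstein}, this limit also holds for a random population matrix independent of the sample. Moreover, for $\Im z>0$ there is $\omega$ with $\Im\omega>0$ such that
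\begin{equation}\label{mp}
m_{\mathsf M_cQ}(z)=m_Q(\omega),\qquad z=\omega\{1+c\,m_Q(\omega)\},\qquad c\int\frac{t^2\,dQ(t)}{|\omega-t|^2}\le1.
\end{equation}
The inequality follows by taking imaginary parts in $z=\omega+c\int t\,dQ+c\int t^2(\omega-t)^{-1}dQ$. It implies that $|m_Q(\omega)|\le c^{-1/2}$ and that $\omega-z$ is bounded.

The matrix $S_2^{-1}S_1$ has the spectrum of a sample covariance matrix with population matrix $\Lambda^{1/2}S_2^{-1}\Lambda^{1/2}$. Hence
\[
F=\mathsf M_{y_1}\{(\mathsf M_{y_2}H^{-1})^{-1}\},\qquad m(z)=m_F\Big(\frac{y_1z}{y_2(1-z)}\Big).
\]
Applying \eqref{mp} twice, with $m_{Q^{-1}}(1/z)=-1-m_Q(z)$, gives \eqref{fisher} and the bound on $m$.

For continuity, allow $z$ and $\omega$ to lie in the closed upper half-plane. The last two relations in \eqref{mp} are preserved under limits of $(z,Q,\omega)$. Indeed, the inequality passes to the limit by Fatou's lemma, and it makes $t/(\omega-t)$ uniformly integrable. These relations have at most one solution. Two distinct solutions would satisfy $c\int t^2\{(\omega-t)(\omega'-t)\}^{-1}dQ=1$. Equality in the Cauchy--Schwarz inequality would then give $\omega'=\bar\omega$, so both would be real and equal. Thus $\omega$ and $m_Q(\omega)$ extend continuously in $(z,Q)$. This proves (b).

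We have $b(1-b)a_1=\Re m+(1-b)/y_1$, which is positive for $b<1-\sqrt{y_1}$. For $b\ge\max\supp\rho$ we have $G(b)\le0$, so again $a_1>0$. Exchanging the classes gives the rest of (c).

The extreme eigenvalues of a white sample covariance matrix with ratio $c$ converge to $(1\pm\sqrt c)^2$, and its normalized log determinant converges to $-1-(1/c-1)\log(1-c)$ \citep{baisilverstein}. These facts give the first part of (d), and (e).

By \citet[Theorems 4.1 and 4.2]{choi}, the points $z>0$ outside $\supp\mathsf M_cQ$ are the positive images, under the second relation in \eqref{mp}, of the real $\omega\notin\supp Q$ at which the inequality is strict. If $\supp Q$ is an interval, the integral in that inequality is monotone on each side of it. These $\omega$ then form two half-lines, which are mapped increasingly onto half-lines. So $\supp\mathsf M_cQ$ is an interval, and (d) follows.

It remains to prove the probability bound in (a). Adding $xx^T$ changes the empirical distribution function by at most $1/p$, so we may omit $x$. Let $Z=(Z_1,Z_2)$ and $P=Z^T(ZZ^T)^{-1}Z$. The relevant eigenvalues are the nonzero eigenvalues of the leading $N_1\times N_1$ block $P_{11}$. For two such matrices,
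\[
\|P-P'\|_F=\sqrt2\,\|(I-P')P\|_F\le\sqrt2\,\|Z-Z'\|_F/s_{\min}(Z).
\]
Put $Y=(\Lambda^{-1/2}Z_1,Z_2)$, a standard Gaussian matrix, and let $h$ be a Lipschitz function. On the set $\{s_{\min}(Y)\ge c\sqrt N\}$, the statistic $p^{-1}\tr h(P_{11})$ is an $O(1/p)$-Lipschitz function of $Y$, by the Hoffman--Wielandt inequality. Extend it with the same constant. By Gaussian concentration, the extension deviates from its mean by a fixed amount with probability at most $2e^{-c'p^2}$. The complement of the set has probability at most $\{ecN/(N-p+1)\}^{N-p+1}$ \citep[proof of Lemma 4.1]{chen}. For small $c$, the mean of the extension therefore converges to the limit of the statistic. Letting $c\downarrow0$ after $p\to\infty$ proves (a).
\end{proof}

Let $\Xi$ be the set of measurable functions $\xi:[0,1]\to[0,1]$, with the weak$^*$ topology. It is compact and metrizable. Put
\[
\Psi_\xi(z)=\exp\int_0^1\frac{\xi(b)}{b-z}\,db.
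\]
By the Markov--Krein correspondence \citep{kerov}, the functions $-1/\{z\Psi_\xi(z)\}$ and $\Psi_\xi(z)/(1-z)$ are the Stieltjes transforms of probability measures $\nu_1^\xi$ and $\nu_2^\xi$ on $[0,1]$. Each map $\xi\mapsto\nu_k^\xi$ is a homeomorphism onto the set of all such measures.

Since $\Psi_{\hat\xi}(z)=\prod_i(\lambda_i'-z)/(\lambda_i-z)$, Cramer's rule shows that
\begin{equation}\label{spectral}
\nu_1^{\hat\xi}\ \text{ and }\ \nu_2^{\hat\xi}\ \text{ are the spectral measures at $e$ of }A_1\text{ and }I-A_2.
\end{equation}
Indeed, $A_1$ has nonzero eigenvalues $\lambda_i'$, and deleting its last row and column leaves nonzero eigenvalues $\lambda_i$. For $A_2$, the corresponding eigenvalues are $1-\lambda_i$ and $1-\lambda_i'$.

When $\hat\rho\to\rho$, the empirical spectral distributions of $A_1$ and $I-A_2$ tend to
\[
\rho_1=y_1\rho+(1-y_1)\delta_{\{0\}},\qquad \rho_2=y_2\rho+(1-y_2)\delta_{\{1\}}.
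\]
Define $I_k(\xi)=\KL(\rho_k\,\|\,\nu_k^\xi)/(2y_k)$. Let $\cD$ be the set on which $I_1$ and $I_2$ are both finite. Let $\cD^+$ consist of those $\xi\in\cD$ that vanish outside $\supp\rho$.

\begin{lem}\label{var}
We have $\inf_{\cD}\max(I_1,I_2)=\cE$ and $\inf_{\cD^+}\max(I_1,I_2)=\cE^+$. The functions $\cE(s)$ and $\cE^+(s)$ are concave. On $\cD$,
\begin{equation}\label{difference}
I_2(\xi)-I_1(\xi)=-\frac12\int\log t\,dH(t)+\int_0^1g(b)\xi(b)\,db.
\end{equation}
\end{lem}

\begin{proof}
Almost everywhere on $(0,1)$, the boundary value of $\Psi_\xi$ has argument $\pi\xi(b)$, and $\log|\Psi_\xi(b)|$ is the principal value of $\int\xi(u)(u-b)^{-1}du$. The absolutely continuous parts of $\nu_1^\xi$ and $\nu_2^\xi$ therefore have densities
\[
\frac{\sin\pi\xi(b)}{\pi b\,|\Psi_\xi(b)|}\qquad\text{and}\qquad\frac{|\Psi_\xi(b)|\sin\pi\xi(b)}{\pi(1-b)}.
\]
Their atoms at $0$ and $1$, respectively, have masses $\exp\{-\int\xi(b)b^{-1}db\}$ and $\exp\{-\int\xi(b)(1-b)^{-1}db\}$. Antisymmetry of the Hilbert transform on $L^2$ gives $\int\log|\Psi_\xi|\,d\rho=-\int\xi\Re G\,db$. Substitution yields the following identity in $[0,\infty]$:
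\begin{equation}\label{local}
2I_k(\xi)=C_k+\int_0^1\{a_k\xi-\rho\log\sin\pi\xi\}\,db,
\end{equation}
where
\[
C_1=\int\log\{\pi y_1b\rho(b)\}\,d\rho+\alpha_1\log(1-y_1),\quad
C_2=\int\log\{\pi y_2(1-b)\rho(b)\}\,d\rho+\alpha_2\log(1-y_2).
\]
Lemma \ref{rmt}(e) gives $C_2-C_1=-\int\log t\,dH$. This proves \eqref{difference}.

For $w=a+ir$ with $r\ge0$,
\[
\min_{0\le\theta\le\pi}(a\theta-r\log\sin\theta)=\Im(w\log w)-r\log r,
\]
and $\theta=\arg w$ is a minimizer. So $sI_1+(1-s)I_2$ is minimized by $\xi_s=\pi^{-1}\arg w^{(s)}$. This function lies in $\cD$: it vanishes near $0$ and $1$ by Lemma \ref{rmt}(c), and $\rho\log\sin\pi\xi_s$ is bounded.

The minimum is thus $(2\pi)^{-1}\int\Im(w^{(s)}\log w^{(s)})\,db$ plus an affine function of $s$. It is zero at $s=0$ and $s=1$, because $\nu_k^\xi=\rho_k$ for some $\xi$. Hence it equals $\cE(s)$. On $\cD^+$ the minimizer is $\xi_s1_{\supp\rho}$, and the minimum is $\cE^+(s)$. Both minima are concave in $s$, being infima of affine functions.

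By \eqref{local}, $I_1$ and $I_2$ are finite convex functions on the convex sets $\cD$ and $\cD^+$. Separation of convex sets in $\mathbb R^2$ gives $\inf\max(I_1,I_2)=\max_s\inf\{sI_1+(1-s)I_2\}$ on each set.
\end{proof}

The next lemma is a form of the large deviation principle for Dirichlet weights \citep{gamboa}. We include the short proof.

\begin{lem}\label{dirichlet}
Let $v$ be uniform on the unit sphere of $\mathbb R^K$.
\begin{itemize}
\item[(a)] Split the coordinates into at most $L$ nonempty groups of sizes $Kf_j$. Let $q_j$ be the sum of the $v_i^2$ in group $j$. For $0<\theta<1$ and $r\ge0$,
\[
\pr\Big\{K\sum_jf_j\log(f_j/q_j)\ge r\Big\}\le\{2/(1-\theta)\}^Le^{-\theta r/2}.
\]
\item[(b)] Suppose that the empirical distribution of nonrandom points $b_1,\dots,b_K\in[0,1]$ tends to $Q$. Let $\nu$ be a probability measure with $\supp\nu\subset\supp Q$, and let $\mathcal U$ be a weak neighbourhood of $\nu$. Then
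\[
\pr\Big\{\sum_iv_i^2\delta_{\{b_i\}}\in\mathcal U\Big\}\ge\exp\{-K\,\KL(Q\,\|\,\nu)/2-o(K)\}.
\]
\end{itemize}
\end{lem}

\begin{proof}
Write $q_j=V_j/\sum_lV_l$, where the $V_j$ are independent $\chi^2$ variables with $d_j=Kf_j$ degrees of freedom. The inequality $\log u\le u-1$ gives
\[
K\sum_jf_j\log(f_j/q_j)\le\sum_jB_j,\qquad B_j=V_j-d_j-d_j\log(V_j/d_j).
\]
The two Chernoff bounds for $V_j$ give $\pr(B_j\ge r)\le2e^{-r/2}$. Hence $\E e^{\theta B_j/2}\le2/(1-\theta)$, and (a) follows from Markov's inequality.

For (b), we may assume that the divergence is finite. Take a fine partition of $[0,1]$ into intervals whose division points are atoms of neither measure. Let $Q_j$ and $\nu_j$ be the masses of the cells, and let $V_j$ be the corresponding $\chi^2$ variables. Then $Q_j=0$ if and only if $\nu_j=0$. The event in (b) occurs if every $V_j/K$ is close enough to $\nu_j$. In a cell with $Q_j=0$, this has probability tending to one. For the other cells, Cram\'er's theorem gives a total rate of at most
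\[
\frac12\sum_j\{\nu_j-Q_j-Q_j\log(\nu_j/Q_j)\}=\frac12\sum_jQ_j\log(Q_j/\nu_j)\le\frac12\KL(Q\,\|\,\nu).\qedhere
\]
\end{proof}

Under $\pr_k$, multiplying $(Z_k,x)$ on the right by an orthogonal matrix preserves both the law of the data and $T$. So $A_k$ is orthogonally invariant under $\pr_k$. Given its eigenvalues, Lemma \ref{dirichlet} applies to its spectral measure at $e$.

\begin{lem}\label{key}
There is a nondecreasing function $\hat g$ on $[0,1]$, depending on the data only through $\lambda$ and bounded uniformly in $p$, with the following properties.
\begin{itemize}
\item[(a)] Every invariant classifier in the centred model satisfies
\[
R(\delta)\ge\frac12\,\E_2\min\Big[1,\ \exp\Big\{-\frac12\sum_i\log t_i+p\int_0^1\hat g\,\hat\xi\,db\Big\}\Big].
\]
\item[(b)] $\int_{\supp\rho}|\hat g-g|\,db\to0$ in $\pr_2$-probability.
\end{itemize}
\end{lem}

\begin{proof}
\emph{The invariant likelihood ratio.} Let $\pr_0$ be the law under which all $N+1$ vectors are standard normal, and put $D=(I-\Lambda^{-1})/2$. The densities of $\pr_1$ and $\pr_2$ with respect to $\pr_0$ are
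\[
(\det\Lambda)^{-(N_1+1)/2}e^{\tr D(W_1+xx^T)}\qquad\text{and}\qquad(\det\Lambda)^{-N_1/2}e^{\tr DW_1}.
\]
Under $\pr_0$, the array $T^{-1/2}(Z_1,Z_2,x)$ is independent of $T$, and its law is invariant under left rotations. An invariant classifier is a function of this array and is unchanged by those rotations. In computing its error, we may therefore average the two densities over $T$ and over a Haar rotation $O$. The averages are
\[
\ell_1=(\det\Lambda)^{-(N_1+1)/2}e^{\kappa(\lambda')},\qquad \ell_2=(\det\Lambda)^{-N_1/2}e^{\kappa(\lambda)},
\]
where
\[
\kappa(\lambda)=\log\E_0\exp\Big(\sum_i\lambda_i\gamma_i^TD\gamma_i\Big)
\]
and the $\gamma_i$ are the columns of $\Gamma=T^{1/2}O$. It follows that
\begin{equation}\label{minratio}
R(\delta)\ge\tfrac12\E_0\min(\ell_1,\ell_2)=\tfrac12\E_2\min(1,\ell_1/\ell_2).
\end{equation}

\emph{Convexity.} The function $\kappa$ is smooth, symmetric and convex on a neighbourhood of $[0,1]^p$. Its derivative $\partial_i\kappa$ is the mean of $\gamma_i^TD\gamma_i$ under the density proportional to
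\[
|\det\Gamma|^{N+1-p}\exp\Big(-\frac12\sum_j\gamma_j^TB_j\gamma_j\Big),\qquad B_j=(1-\lambda_j)I+\lambda_j\Lambda^{-1}\succeq I/M.
\]
Rescaling the single column $\gamma_i$ shows that $\gamma_i^TB_i\gamma_i$ has mean $N+1$ under this density. Hence $|\partial_i\kappa|\le M^2(N+1)$. Symmetry and convexity imply that the $\partial_i\kappa$ are ordered like the $\lambda_i$.

Set $\hat g=p^{-1}\partial_i\kappa(\lambda)$ on $[\lambda_i,\lambda_{i+1})$, and extend it as a constant to the left of $\lambda_1$ and to the right of $\lambda_p$. By convexity and interlacing,
\[
\kappa(\lambda')-\kappa(\lambda)\ge\sum_i\partial_i\kappa(\lambda)(\lambda_i'-\lambda_i)=p\int_0^1\hat g\,\hat\xi\,db.
\]
Together with \eqref{minratio}, this proves (a).

\emph{Identification of the gradient.} Under $\pr_0$, the $\lambda_i$ are the eigenvalues of a matrix beta variable \citep[Section 3.3]{muirhead}. Under $\pr_2$, the unordered eigenvalues thus have density proportional to
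\[
e^{\kappa(\lambda)}\prod_{i<j}|\lambda_i-\lambda_j|\prod_i\lambda_i^{(N_1-p-1)/2}(1-\lambda_i)^{(N_2-p)/2}.
\]
Let $h$ be a polynomial with $h(0)=h(1)=0$, and put $\cL=\sum_ih(\lambda_i)\partial_i$. Integration by parts gives $\E_2\cL\varphi=-\E_2(J\varphi)$ for smooth $\varphi$, where $J=\cL\kappa+V$ and
\[
V=\sum_{i<j}\frac{h(\lambda_i)-h(\lambda_j)}{\lambda_i-\lambda_j}
+\sum_i\Big[h'(\lambda_i)+h(\lambda_i)\Big\{\frac{N_1-p-1}{2\lambda_i}-\frac{N_2-p}{2(1-\lambda_i)}\Big\}\Big].
\]
The function $V$ is a polynomial with $\partial_iV=O(p)$ on $[0,1]^p$. Taking $\varphi=J$ gives
\[
\E_2J^2=-\E_2\Big\{\sum_{i,j}h(\lambda_i)h(\lambda_j)\partial_i\partial_j\kappa+\sum_ih(\lambda_i)h'(\lambda_i)\partial_i\kappa+\cL V\Big\}\le O(p^2),
\]
because the first sum is nonnegative. Thus $J/p^2\to0$ in probability. Since $\hat\rho\to\rho$, the quantity $V/p^2$ converges in probability to
\begin{equation}\label{stein}
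\frac12\iint\frac{h(b)-h(u)}{b-u}\,d\rho(b)\,d\rho(u)+\frac12\int h(b)\Big(\frac{\alpha_1}{b}-\frac{\alpha_2}{1-b}\Big)d\rho(b)=-\int hg\,d\rho.
\end{equation}
Therefore $\int h\hat g\,d\hat\rho=\cL\kappa/p^2\to\int hg\,d\rho$ in probability.

The functions $h\hat g$ have uniformly bounded variation, and $\rho$ has no atoms. So we may replace $\hat\rho$ by $\rho$ in this limit. Since $\hat g$ is uniformly bounded, approximation in $L^1(\rho)$ extends the limit to indicators $h$ of intervals.

Now let $b\in\supp\rho$ be a point that is not an endpoint of a complementary interval. This excludes only countably many points. Both $(b-\eta,b)$ and $(b,b+\eta)$ have positive $\rho$-mass. By monotonicity, $\hat g(b)$ lies between the $\rho$-averages of $\hat g$ over these intervals. Continuity of $g$ gives $\hat g(b)\to g(b)$ in probability, and bounded convergence proves (b).
\end{proof}

\subsection{Proof of Theorem \ref{upper}}

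First consider the centred model, and fix $\epsilon>0$. We claim that there is $\eta>0$ such that, for all large $p$,
\begin{equation}\label{claim}
\dist(\hat\rho,\rho)\le\eta\quad\Longrightarrow\quad\max(D_1,D_2)\ge2p(\cE-\epsilon).
\end{equation}
Otherwise there is a sequence of data sets violating the conclusion, along which $\hat\rho\to\rho$. By compactness we may assume that $\hat\xi\to\xi$.

Move the masses $f_{kj}$ and $q_{kj}$ to the midpoints of their intervals, and reflect about $1/2$ when $k=2$. By \eqref{spectral}, and since $L\to\infty$, the resulting measures converge to $\rho_k$ and $\nu_k^\xi$. Relative entropy is jointly lower semicontinuous, so $\liminf D_k/(2p)\ge I_k(\xi)$. This contradicts Lemma \ref{var} and proves \eqref{claim}.

An error under $\pr_k$ requires $D_k=\max(D_1,D_2)$. By \eqref{claim} and Lemma \ref{dirichlet}(a), its probability is at most
\[
\pr_k\{\dist(\hat\rho,\rho)>\eta\}+\{2/(1-\theta)\}^Le^{-\theta p(\cE-\epsilon)}.
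\]
Use Lemma \ref{rmt}(a) and $L=o(p)$, and then let $\theta\uparrow1$ and $\epsilon\downarrow0$. This proves the theorem in the centred model.

In the original model, $Z_1$ and $Z_2$ are as in the centred model with $N_k=n_k-1$. Under class $k$, the vector $x$ is independent of them and has law
\[
N_p\Big(\pm\frac{\mu_1-\mu_2}{2},\ \Sigma_k+\frac{\Sigma_1}{4n_1}+\frac{\Sigma_2}{4n_2}\Big).
\]
For each fixed $r>1$, the $r$th moment of its density with respect to $N_p(0,\Sigma_k)$ is $e^{O(1+\Delta^2)}=e^{o(p)}$. By H\"older's inequality, the actual error is at most $e^{o(p)}$ times the centred error raised to the power $1-1/r$. Let $r\to\infty$. \hfill$\square$

\subsection{Proof of Theorem \ref{lower}}

\emph{Step 1: the centred model.} Fix $\xi\in\cD^+$ and $\epsilon>0$. The set
\[
\mathcal U=\Big\{\zeta\in\Xi:\ \sup_{0\le u\le1}\Big|\int_0^u(\zeta-\xi)\,db\Big|<\epsilon\Big\}
\]
is a neighbourhood of $\xi$. Let $\Omega_p$ be the set of $\lambda$ for which $\dist(\hat\rho,\rho)$ and $\int_{\supp\rho}|\hat g-g|\,db$ are both at most $\eta_p$. By Lemmas \ref{rmt} and \ref{key}, we can choose $\eta_p\to0$ so that $\pr_2(\Omega_p)\to1$.

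Suppose that $\lambda\in\Omega_p$ and $\hat\xi\in\mathcal U$. As $\hat g$ is monotone and bounded, integration by parts gives $|\int\hat g(\hat\xi-\xi)\,db|\le C\epsilon$ for a constant $C$. As $\xi$ vanishes outside $\supp\rho$, we have $\int\hat g\xi\,db=\int g\xi\,db+o(1)$. By \eqref{difference}, the exponent in Lemma \ref{key}(a) is then at least
\[
p\{I_2(\xi)-I_1(\xi)-C\epsilon-o(1)\}.
\]

Next, $\Psi_\xi$ is real and analytic across every real interval that misses $\supp\rho$. Hence $\supp\nu_2^\xi\subset\supp\rho\cup\{1\}=\supp\rho_2$. Lemma \ref{dirichlet}(b), \eqref{spectral} and the homeomorphism $\zeta\mapsto\nu_2^\zeta$ give
\[
\pr_2(\hat\xi\in\mathcal U\mid\lambda)\ge\exp\{-pI_2(\xi)-o(p)\}.
\]
This holds along every sequence of points $\lambda\in\Omega_p$, and so uniformly on $\Omega_p$. Combining the two bounds, every invariant classifier satisfies
\[
R(\delta)\ge\exp\big[-p\max\{I_1(\xi),I_2(\xi)\}-Cp\epsilon-o(p)\big].
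\]
Lemma \ref{var} now gives the lower bound $\exp\{-p\,\cE^+-o(p)\}$.

\emph{Step 2: unknown means.} By affine invariance, take $\mu_2=0$, $\Sigma_2=I$, $\Sigma_1=\Lambda$ and $\|\mu_1\|^2=o(p)$. Choose $K\to\infty$ with $K=o(p)$, and split $[1/M,M]$ into $K$ equal intervals. Let $\mathcal V$ be the span of the components of $\mu_1$ in the corresponding spectral subspaces of $\Lambda$. Let $\Pi$ be the projection on $\mathcal V$, and put
\[
\Lambda'=\Pi\Lambda\Pi+(I-\Pi)\Lambda(I-\Pi).
\]
Each normalized component $u$ satisfies $\|(I-\Pi)\Lambda u\|\le M/K$. Hence $\|\Lambda-\Lambda'\|_F^2\le2M^2/K$.

For fixed $r>1$, the likelihood ratio of all the data under $\Lambda'$ against $\Lambda$ therefore has $r$th moment $e^{O(n/K)}=e^{o(p)}$. By H\"older's inequality, as in the preceding proof, it suffices to prove the bound with $\Lambda'$ in place of $\Lambda$.

Under $\Lambda'$, the components of the data in $\mathcal V$ and $\mathcal V^\perp$ are independent. Under either class, the density of $\Pi X$ is at least $e^{-O(K+\Delta^2)}=e^{-o(p)}$ times the $N\{0,I/(2M)\}$ density on $\mathcal V$. At this cost we may give $\Pi X$ the latter law under both classes. All components in $\mathcal V$ then act as an independent randomization.

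With those components fixed, the classifier is invariant under linear maps of $\mathcal V^\perp$. The components in $\mathcal V^\perp$ follow the centred model, with $N_k=n_k$ and dimension $p-o(p)$. By interlacing, they satisfy (C2) with the same $H$. Step 1 applies and proves the first assertion of (i).

\emph{Step 3: condition (C4).} Let $s_*$ be the maximizer in (C4). By Lemma \ref{rmt}(c), both $a_1$ and $a_2$ are positive near $0$ and $1$. By continuity and compactness, $a^{(s)}>0$ outside $\supp\rho$ for all $s$ near $s_*$. For these $s$ we have $\cE^+(s)=\cE(s)$. So $s_*$ is a local maximizer of the concave function $\cE^+(s)$, and $\cE^+=\cE$. Together with Theorem \ref{upper}, this proves \eqref{exact}.

\emph{Step 4: part (ii).} For $M'\ge M$ and $0<\epsilon<1$, put
\[
H_\epsilon=(1-\epsilon)H+\epsilon\,\mathrm{Uniform}[1/M',M'].
\]
By Lemma \ref{rmt}(d), we can fix $M'$ so large that Proposition \ref{suff}(c) applies to $H_\epsilon$ for every $\epsilon$. The proof of that proposition does not use the present theorem.

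Replace a fraction $\epsilon$ of the $t_i$, evenly spaced in rank, by evenly spaced points of $[1/M',M']$. Keep $\Sigma_2$, the means and the eigenvectors of $\Sigma_2^{-1}\Sigma_1$ fixed. By part (i), $-p^{-1}\log R^*$ then tends to the value of $\cE$ at $H_\epsilon$.

By Lemma \ref{rmt}(b)--(d), the integrand in \eqref{exponent} vanishes outside a fixed compact interval. It converges there, uniformly in $b$ and $s$, as $\epsilon\to0$. So the value of $\cE$ at $H_\epsilon$ tends to its value at $H$. Let $\epsilon=\epsilon_p\to0$ slowly enough. The resulting sequence satisfies (C2) with limit $H$, and $-p^{-1}\log R^*\to\cE$. Theorem \ref{upper} completes the proof. \hfill$\square$

\subsection{Proof of Proposition \ref{suff}}

In case (a), exchanging the classes gives $\cE(s)=\cE(1-s)$. By concavity, $s=1/2$ is a maximizer. Moreover, $2a^{(1/2)}=\alpha_1/b+\alpha_2/(1-b)>0$.

In case (b), Lemma \ref{rmt}(c) shows that $a_1$ and $a_2$ are positive throughout $(0,1)$. The assertion about small $y$ follows from Lemma \ref{rmt}(d).

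In case (c), $\supp\rho$ is an interval $[b_-,b_+]$ with $b_-<1-\sqrt{y_1}$ and $b_+>\sqrt{y_2}$. By Lemma \ref{rmt}(c), $a_1$ and $a_2$ are positive on $(0,b_-]\cup[b_+,1)$. \hfill$\square$

\subsection{Proof of Proposition \ref{basic}}

For fixed $r\ge0$ and $w=a+ir$, the function $a\mapsto\Im(w\log w)$ is concave. For $r>0$, its second derivative is $-r/|w|^2$. Thus $\cE=0$ forces $g=0$ wherever $\rho>0$, and then the left side of \eqref{stein} vanishes.

Take $h(b)=b^{j+1}(1-b)$ for $j=0,1,\dots$. The resulting equation expresses the $(j+1)$th moment of $\rho$ through lower moments, since that moment has coefficient $-(2+\alpha_1+\alpha_2)/2\ne0$. Hence, for given $y_1$ and $y_2$, at most one law $\rho$ has $\cE=0$.

When the two populations coincide, every classifier has error $1/2$. So Theorem \ref{upper} gives $\cE=0$ for $H=\delta_{\{1\}}$. Finally, $\rho$ determines $H$, because the moments of $\mathsf M_cQ$ recursively determine those of $Q$. This proves the first assertion.

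Now let $y\to0$. The supports of $\rho$ stay in a compact subinterval of $(0,1)$, on which $G=O(y^{-1/2})$. The $a_k$ are positive, and they are of order $1/y$ on that subinterval. Therefore
\[
\Im(w^{(s)}\log w^{(s)})=\pi\rho\,\{\log a^{(s)}+1+O(y)\},\qquad
\frac{a_2}{a_1}=\frac{y_1b}{y_2(1-b)}\{1+o(1)\}.
\]
It follows that
\[
\cE(s)=\frac12\int\log\frac{s+(1-s)f}{f^{1-s}}\,dF(f)+o(1),
\]
uniformly in $s$. By Lemma \ref{rmt}(d), $F\to H$. \hfill$\square$

\subsection{Proof of Theorem \ref{bayes}}

Consider mean-zero data with $\Sigma_1=\Lambda$ and $\Sigma_2=I$. Include $n_0$ extra observations from class 2, with scatter matrix $V$ about zero. Let $A=\sqrt\tau\,OV^{-1/2}$, with $O$ an independent Haar rotation. The matrices $OVO^T$ and $O$ are independent. So the pair $(A\Lambda A^T,AA^T)$ has the law \eqref{prior}, and applying $A$ to the remaining data produces exactly the Bayesian model.

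Let $\delta$ be any classifier in the Bayesian model. Applying it after $A$, and averaging over $O$, gives an invariant classifier in the centred model with $N_1=n_1$ and $N_2=n_2+n_0$. Its error is the average error of $\delta$. Steps 1 and 3 of the proof of Theorem \ref{lower} give the lower bound.

Conversely, $AVA^T=\tau I$. So $\hat\delta_\tau$ has the same error as the rule \eqref{rule} with the extra observations appended to $Z_2$. The proof of Theorem \ref{upper} applies to this rule. The moment in its last paragraph is now $\exp\{O(1+p/n_2^2)\}=e^{o(p)}$. \hfill$\square$

\subsection{Proof of Proposition \ref{price}}

The $p+1$ extra observations are almost surely affinely independent. Let $A$ be the affine map that sends them, in order, to $0$ and the $p$ coordinate vectors. Apply $A$ to the other observations, and then use $\delta$. This is an invariant classifier for the enlarged sample. Given $A$, its error is that of $\delta$ at an affine image of the parameters. Averaging over $A$ proves the claim. \hfill$\square$

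\subsection{Proof of Proposition \ref{close}}

By Lemma \ref{rmt}, it suffices to work on a fixed compact subinterval of $(0,1)$. There $m$ and $\omega$ converge uniformly to their values at $\epsilon=0$, which satisfy $m(\omega-1)=1$. So $u=1/(\omega-1)$ stays bounded.

The first equation in \eqref{fisher} gives $m=u+O(\epsilon^2)$ and $\omega m=(1+m)(1+\beta)$, where
\[
\beta=\frac{\int(t-1)\{1-(t-1)u\}^{-1}dH}{\int\{1-(t-1)u\}^{-1}dH}
=\epsilon^2\Big(d+\frac{\sigma^2}2+\sigma^2m\Big)+O(\epsilon^3).
\]
These expansions hold uniformly on any fixed disc, and the functions involved are analytic and real on the real axis. Hence the imaginary part of the last remainder is $O(\epsilon^3)|\Im m|$.

Put $B=1+(1-b)/y_1-b/y_2$ and $C=(1-b)/y_1$. The second equation in \eqref{fisher} becomes
\begin{equation}\label{quadratic}
m^2+Bm+C+(1-b)(1+m)(m+1/y_1)\beta=0.
\end{equation}
Also $b(1-b)w_1=\bar m+C$ and $b(1-b)(a_2-a_1)=-(2\Re m+B)$.

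Let $\rho_0$ be the density at $\epsilon=0$. Solving the quadratic gives $b(1-b)\rho_0(b)=(2\pi)^{-1}\sqrt{(4C-B^2)_+}$. This is $c_1c_2(1-y)$ times the semicircle density with mean $c_1+y(c_2-c_1)$ and variance $c_1c_2y(1-y)$.

At $m=-C$, the quadratic $m^2+Bm+C$ equals $Cb/y_2\ne0$. So at $\epsilon=0$, $a_1$ has no zero on the two intervals where $\rho_0=0$. By Lemma \ref{rmt}(c), it is positive on them, and by symmetry so is $a_2$. By continuity, for small $\epsilon$ both $a_k$ are positive wherever $\rho=0$. This proves (C4), and shows that only $\{\rho>0\}$ contributes to \eqref{exponent}.

On that set $\Im m\ne0$. Take the imaginary part of \eqref{quadratic} and divide by $\Im m$. This first gives $2\Re m=-B+O(\epsilon^2)$, and then \eqref{quadratic} gives $|m|^2=C+O(\epsilon^2)$. Substitute these into $\Im m^2/\Im m=2\Re m$ and $\Im m^3/\Im m=4(\Re m)^2-|m|^2$. We obtain, uniformly on $\{\rho>0\}$,
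\[
a_2-a_1=\frac{\epsilon^2}{y}\Big\{d+\sigma^2\Big(c_1-\frac12+\frac{b-c_1}{y}\Big)\Big\}+O(\epsilon^3),\qquad
|w^{(s)}|^2=\frac{1+o(1)}{y_1y_2\,b(1-b)}.
\]
The second derivative in the proof of Proposition \ref{basic} now gives
\[
\cE(s)=\frac{s(1-s)}{4}\,\frac{\epsilon^4}{c_1c_2}\int\Big\{d+\sigma^2\Big(c_1-\frac12+\frac{b-c_1}{y}\Big)\Big\}^2b(1-b)\rho_0(b)\,db+o(\epsilon^4),
\]
uniformly in $s$. Insert the mean and variance of the semicircle law, and maximize over $s$, to obtain \eqref{expansion}. \hfill$\square$

\begin{thebibliography}{99}
\bibitem[Anderson(2003)]{anderson} Anderson, T. W. (2003). \emph{An Introduction to Multivariate Statistical Analysis}, 3rd ed. Wiley.
\bibitem[Bai and Silverstein(2010)]{baisilverstein} Bai, Z. and Silverstein, J. W. (2010). \emph{Spectral Analysis of Large Dimensional Random Matrices}, 2nd ed. Springer.
\bibitem[Cai and Zhang(2021)]{caizhang} Cai, T. T. and Zhang, L. (2021). A convex optimization approach to high-dimensional sparse quadratic discriminant analysis. \emph{Ann. Statist.} 49, 1537--1568.
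\bibitem[Chen and Dongarra(2005)]{chen} Chen, Z. and Dongarra, J. J. (2005). Condition numbers of Gaussian random matrices. \emph{SIAM J. Matrix Anal. Appl.} 27, 603--620.
\bibitem[Chernoff(1952)]{chernoff} Chernoff, H. (1952). A measure of asymptotic efficiency for tests of a hypothesis based on the sum of observations. \emph{Ann. Math. Statist.} 23, 493--507.
\bibitem[Dobriban and Wager(2018)]{dobriban} Dobriban, E. and Wager, S. (2018). High-dimensional asymptotics of prediction: ridge regression and classification. \emph{Ann. Statist.} 46, 247--279.
\bibitem[Elkhalil et al.(2017)]{elkhalil} Elkhalil, K., Kammoun, A., Couillet, R., Al-Naffouri, T. Y. and Alouini, M.-S. (2017). A large dimensional study of regularized discriminant analysis classifiers. arXiv:1711.00382.
\bibitem[Friedman(1989)]{friedman} Friedman, J. H. (1989). Regularized discriminant analysis. \emph{J. Amer. Statist. Assoc.} 84, 165--175.
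\bibitem[Gamboa and Rouault(2010)]{gamboa} Gamboa, F. and Rouault, A. (2010). Canonical moments and random spectral measures. \emph{J. Theoret. Probab.} 23, 1015--1038.
\bibitem[Gutman(1989)]{gutman} Gutman, M. (1989). Asymptotically optimal classification for multiple tests with empirically observed statistics. \emph{IEEE Trans. Inform. Theory} 35, 401--408.
\bibitem[Hoeffding(1965)]{hoeffding} Hoeffding, W. (1965). Asymptotically optimal tests for multinomial distributions. \emph{Ann. Math. Statist.} 36, 369--401.
\bibitem[Johnston and Prochno(2024)]{johnston} Johnston, S. G. G. and Prochno, J. (2024). The macroscopic shape of Gelfand--Tsetlin patterns and free probability. arXiv:2410.10754.
\bibitem[Kerov(1998)]{kerov} Kerov, S. (1998). Interlacing measures. In \emph{Kirillov's Seminar on Representation Theory}, Amer. Math. Soc. Transl. Ser. 2, 181, 35--83.
\bibitem[Li and Shao(2015)]{lishao} Li, Q. and Shao, J. (2015). Sparse quadratic discriminant analysis for high dimensional data. \emph{Statist. Sinica} 25, 457--473.
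\bibitem[Lolas(2020)]{lolas} Lolas, P. (2020). Regularization in high-dimensional regression and classification via random matrix theory. arXiv:2003.13723.
\bibitem[Muirhead(1982)]{muirhead} Muirhead, R. J. (1982). \emph{Aspects of Multivariate Statistical Theory}. Wiley.
\bibitem[Shlyakhtenko and Tao(2022)]{shlyakhtenko} Shlyakhtenko, D. and Tao, T. (2022). Fractional free convolution powers. \emph{Indiana Univ. Math. J.} 71, 2551--2594.
\bibitem[Silverstein(1995)]{silverstein} Silverstein, J. W. (1995). Strong convergence of the empirical distribution of eigenvalues of large dimensional random matrices. \emph{J. Multivariate Anal.} 55, 331--339.
\bibitem[Silverstein and Choi(1995)]{choi} Silverstein, J. W. and Choi, S.-I. (1995). Analysis of the limiting spectral distribution of large dimensional random matrices. \emph{J. Multivariate Anal.} 54, 295--309.
\bibitem[Wang and Jiang(2018)]{wangjiang} Wang, C. and Jiang, B. (2018). On the dimension effect of regularized linear discriminant analysis. \emph{Electron. J. Stat.} 12, 2709--2742.
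\bibitem[Yang and Cheng(2018)]{yangcheng} Yang, Q. and Cheng, G. (2018). Quadratic discriminant analysis under moderate dimension. arXiv:1808.10065.
\bibitem[Ziv(1988)]{ziv} Ziv, J. (1988). On classification with empirically observed statistics and universal data compression. \emph{IEEE Trans. Inform. Theory} 34, 278--286.
\end{thebibliography}

\end{document}
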